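\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Am}{\mathcal{A}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{An Exact Criterion for Patchworked Polynomial Systems}
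\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the absolute values of the coefficients for which Viro's patchworking counts the real zeros of a square sparse system correctly for every choice of signs. For given mixed cells they form one convex component of the complement of the discriminant amoeba, which we describe by explicit inequalities. This replaces the sufficient condition of Erg\"ur and de Wolff by a necessary and sufficient one. It follows that the factor $\log(\#\A)$ in their linear test can be lowered to $\frac12\log(t_i-1)$ for an equation with $t_i$ terms, and we show that this is optimal in two or more variables. The exact condition is coNP-hard to decide. Given the mixed cells and a lower bound for the distance to the amoeba, each real zero can nevertheless be computed with polynomially many real operations on the whole component.
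\end{abstract}

\maketitle

\section{Introduction}

Fix finite sets $A_1,\ldots,A_n\subset\Z^n$ with $t_i=\#A_i$. Let $\A$ be their disjoint union, and put $m=\#\A$. A vector $c\in(\C^*)^{\A}$ defines the sparse system $p_c=(p_1,\ldots,p_n)$, where
\[
p_i=\sum_{a\in A_i}c_ax^a .
\]
For generic $c$, the number of zeros in $(\C^*)^n$ is the mixed volume $\MV$ of the Newton polytopes \cite{Ber}. Polyhedral homotopy \cite{HS} reaches these zeros from binomial systems, one for each mixed cell of a lifting $v\in\R^{\A}$.

The real counterpart is Viro's patchworking, in the form given by Sturmfels \cite{Stu}. A mixed cell selects two terms of each equation. It is \emph{alternating} if in each equation the two coefficients have opposite signs. For real $c$ and large $\tau$, the system with coefficients $c_ae^{\tau v_a}$ has exactly as many positive zeros as there are alternating mixed cells, and these zeros are nondegenerate. We say that \emph{Viro's count is correct} for a system with this property.

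Erg\"ur and de Wolff made this statement effective. Use $\omega=\Log c=(\log|c_a|)_a$ itself as the lifting. For full-dimensional supports, their main result \cite[Proposition~3.1]{EdW} says that Viro's count is correct if
\begin{equation}\label{eq:old}
\ip{\zeta}{\omega}>\log(m)\,\|\zeta\|_1
\end{equation}
for all generators $\zeta$ of the dual of the mixed-cell cone. Moreover, the rays from $\omega$ in the directions of that cone then avoid the discriminant amoebas, so the real zeros can be found by tracking real paths only. To our knowledge \eqref{eq:old} is still the best explicit test, and it is the one implemented in \cite{LLR}. It raises three questions.
\begin{enumerate}
\item Like \eqref{eq:old}, consider conditions that ignore the signs of the coefficients. What is the weakest such condition under which Viro's count is correct?
\item What is the best constant in \eqref{eq:old}?
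\item What does it cost to track the real paths?
\end{enumerate}
The following theorem answers the first question. The precise statement is Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:informal}
Let $\Sigma$ be the set of mixed cells of a generic lifting, and let $\omega\in\R^{\A}$. Viro's count for $\Sigma$ is correct for all $2^m$ real systems with $\Log c=\omega$ if and only if
\[
\ip{\zeta}{\omega}>\sum_{a\in\A}\zeta_a\log|\zeta_a|
\]
for every $\sigma\in\Sigma$ and every nonzero nonnegative combination $\zeta$ of the circuit vectors of $\sigma$. These $\omega$ form a convex connected component of the complement of the discriminant amoeba.
\end{theorem}

The first condition involves no deformation and no complex zeros. Correct real counts at the single point $\omega$ thus force the counts to stay correct all the way to the toric limit. They also force every complex system with these absolute values to have $\MV$ distinct zeros. We assume nothing about the supports except $\MV>0$.

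\subsection{The optimal linear test}
Theorem~\ref{thm:linear} answers the second question. The right side of \eqref{eq:old} can be replaced by
\[
\frac12\sum_{i=1}^n\log(t_i-1)\,\bigl\|\zeta|_{A_i}\bigr\|_1 ,
\]
and for $n\ge2$ the weight $\frac12\log(t_i-1)$ cannot be lowered for any $t_i\ge3$. The new test costs the same as \eqref{eq:old}, and its constant does not grow with $n$. For $n$ trinomials the constant is $\frac12\log2$ in place of $\log(3n)$.

\subsection{Complexity aspects}
The cost of the numerical phase was left open in \cite{EdW}. The general bounds for sparse homotopies \cite{Mal2,Mal3} are expressed through condition numbers. We give a real path tracker for the whole component of Theorem~\ref{thm:informal}. Its cost per real zero is polynomial in $m$, the logarithm of the degree, the number of digits required, and $\log(1/\delta)$, where $\delta$ is a lower bound for the distance to the amoeba (Theorem~\ref{thm:cost}). We also show that the exact criterion is coNP-hard to decide, even when $\MV=1$ (Proposition~\ref{prop:hard}). So one should not expect an efficient test to be exact.

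\subsection{Connections to earlier work}
The closest precedent is due to Passare, Rojas and Shapiro \cite[Propositions~1 and~2]{PRS}. For dense polynomials in one variable, they identify the components belonging to the finest and to the coarsest subdivision through real root counts under all sign changes. Theorem~\ref{thm:informal} extends this to all supports, subdivisions and dimensions.

The expression $\sum\zeta_a\log|\zeta_a|$ comes from the Horn--Kapranov uniformization. It is used in \cite{EdW} to describe supporting hyperplanes of the amoeba complement. The entropy estimate there already contains the factor $\frac12$, and we apply that estimate to one equation at a time.

The link between this expression and the convergence of hypergeometric series goes back to Horn \cite{Horn}. Nilsson, Passare and Tsikh \cite{NPT} describe convergence domains of $A$-hypergeometric series by amoebas, and Phan \cite{Phan} treats the series that solve reduced systems. Lemma~\ref{lem:entropy} and the implication (b)$\Rightarrow$(d) of Theorem~\ref{thm:main} follow this classical line.

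The main new ingredient is the geometric argument of Sections~\ref{sec:branch} and~\ref{sec:surplus}, which connects convergence to the count of positive zeros. It uses lopsidedness in the sense of Purbhoo \cite{Pur} and may be viewed as a multivariate form of Pellet's theorem. The use of $2^n$ extreme sign patterns, and the hardness result, have analogues for linear interval equations \cite{Rohn,PR}.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes notation and collects the facts that we cite. Section~\ref{sec:exact} states and proves the exact criterion and the optimal linear test. Section~\ref{sec:alg} presents the algorithm, and Section~\ref{sec:complexity} contains the complexity results. Section~\ref{sec:outlook} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

We assume $\MV>0$ throughout. Zeros of $p_c$ are taken in $(\C^*)^n$, and a zero is \emph{nondegenerate} if the Jacobian is invertible there. Products and exponentials of vectors are taken coordinatewise. Coordinate vectors are denoted by $\e_a$ or $\e_i$.

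\subsection{Mixed cells and circuit vectors}
A \emph{cell} $\sigma$ is a choice of pairs $\{a_i,b_i\}\subseteq A_i$, $1\le i\le n$, such that the matrix $D$ with rows $b_i-a_i$ is invertible. Put $\vol\sigma=|\det D|$ and $B_i=A_i\setminus\{a_i,b_i\}$, and let $B\subset\A$ be the union of the $B_i$. For $a\in B_i$, define $\lambda^a\in\R^n$ and the \emph{circuit vector} $\zeta^a\in\R^{\A}$ by
\[
a-a_i=\sum_j\lambda^a_j(b_j-a_j),\qquad
\zeta^a=\e_{a_i}-\e_a+\sum_j\lambda^a_j(\e_{b_j}-\e_{a_j}).
\]
The entries of $\zeta^a$ sum to zero on each $A_j$. We set
\[
M(\sigma)=\{v\in\R^{\A}:\ip{\zeta^a}{v}>0\text{ for all }a\in B\}.
\]
The dual cone $M(\sigma)^\circ$ is generated by the circuit vectors.

For $\omega\in\R^{\A}$ let $z_\sigma(\omega)$ be the solution $z\in\R^n$ of the equations $\omega_{a_i}+\ip{a_i}{z}=\omega_{b_i}+\ip{b_i}{z}$. It is linear in $\omega$, and at this point
\begin{equation}\label{eq:gap}
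\ip{\zeta^a}{\omega}=\bigl(\omega_{a_i}+\ip{a_i}{z}\bigr)-\bigl(\omega_a+\ip{a}{z}\bigr)\qquad(a\in B_i).
\end{equation}
The \emph{mixed cells} of a lifting $v$ are the cells with $v\in M(\sigma)$. By \eqref{eq:gap}, the point $z_\sigma(v)$ of a mixed cell determines $\sigma$: the pair $\{a_i,b_i\}$ is the set of maximizers of $v_a+\ip{a}{z_\sigma(v)}$ on $A_i$.

We call $v$ \emph{generic} if the volumes of its mixed cells add up to $\MV$. This holds whenever $v$ induces a triangulation of the Cayley configuration \cite{HS}. If $\Sigma$ is the set of mixed cells of $v$, then $M_\Sigma=\bigcap_{\sigma\in\Sigma}M(\sigma)$ is the \emph{mixed-cell cone}.

\subsection{Binomial systems}\label{sec:binomial}
The binomial system of $\sigma$ is $c_{a_i}x^{a_i}+c_{b_i}x^{b_i}=0$, $1\le i\le n$. It has $\vol\sigma$ zeros $x_\sigma$, and all satisfy $\Log x_\sigma=z_\sigma(\Log c)$. For real $c$, the signs of its real zeros are the solutions of a linear system over $\Z/2$.

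For a sign vector $\eta\in\{\pm1\}^{\A}$, the cell $\sigma$ is \emph{alternating} if $\eta_{a_i}\ne\eta_{b_i}$ for all $i$. If $\eta$ is the sign vector of $c$, the binomial system has one positive zero when $\sigma$ is alternating and none otherwise. We write $N_\Sigma(\eta)$ for the number of alternating cells in $\Sigma$. Passing to another orthant only changes $\eta$.

\subsection{The discriminant amoeba}
Call $c\in(\C^*)^{\A}$ \emph{regular} if $p_c$ has $\MV$ nondegenerate zeros. By Bernstein's theorem \cite{Ber}, there is a nonempty Zariski open set $R_0$ of regular vectors for which $p_c$ has no further zeros. Let $\mathcal I=\{(c,x):p_c(x)=0\}\subset(\C^*)^{\A}\times(\C^*)^n$.

\begin{lemma}\label{lem:regular}
The part of $\mathcal I$ over $R_0$ is dense in $\mathcal I$. The regular vectors form an open set, over which $\mathcal I$ is a covering with $\MV$ sheets.
\end{lemma}

\begin{proof}
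The set $\mathcal I$ is Zariski open in a vector bundle over $(\C^*)^n$, so it is irreducible. Its part over $R_0$ is nonempty and Zariski open, hence dense in the classical topology. Near a regular $c$, the implicit function theorem gives $\MV$ disjoint branches of nondegenerate zeros. They contain all zeros over $R_0$, and by density they contain all zeros.
\end{proof}

The \emph{discriminant amoeba} $\Am\subset\R^{\A}$ is the image of the nonregular vectors under $\Log$. It is closed because $\Log$ is proper. It is invariant under the translations that come from rescaling the variables and the equations.

By Bernstein's second theorem \cite{Ber}, $c$ is nonregular exactly if $p_c$ has a degenerate zero or a facial subsystem has a zero. Hence $\Am$ contains the amoebas of the discriminants of all faces of the Cayley polytope that meet every $A_i$. These are the amoebas considered in \cite{EdW}.

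\subsection{Normal form at a cell}
Fix a cell $\sigma$ and $\omega\in\R^{\A}$. For $a\in B$ and $r\in\R^n$ put
\[
\rho_a=e^{-\ip{\zeta^a}{\omega}},\qquad E_i(r)=\sum_{a\in B_i}\rho_ae^{\ip{\lambda^a}{r}} .
\]
The \emph{$\sigma$-coordinates} of $x\in(\C^*)^n$ are $r=D(\Log x-z_\sigma(\omega))$. If $\Log c=\omega$, then by \eqref{eq:gap} the terms of $p_i(x)$ indexed by $a_i$, $b_i$ and $a\in B_i$ have absolute values in the ratio $1:e^{r_i}:\rho_ae^{\ip{\lambda^a}{r}}$. So the $\sigma$-coordinates of every zero lie in the closed set
\[
Z=\{r\in\R^n:\ |e^{r_i}-1|\le E_i(r)\text{ for all }i\}.
\]

For $\epsilon\in\C^B$ and $s\in\C^n$ define $F=(F_1,\ldots,F_n)$ by
\[
F_i(\epsilon,s)=1-e^{s_i}+\sum_{a\in B_i}\epsilon_ae^{\ip{\lambda^a}{s}} .
\]
Let $\Log c=\omega$, and let $x_\sigma$ be a zero of the binomial system. Then
\begin{equation}\label{eq:subst}
p_i(x)=c_{a_i}x^{a_i}F_i(\epsilon,s)\quad\text{for}\quad x=x_\sigma e^{D^{-1}s},\qquad
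\epsilon_a=\frac{c_ax_\sigma^a}{c_{a_i}x_\sigma^{a_i}}\quad(a\in B_i).
\end{equation}
Here $|\epsilon_a|=\rho_a$, and $x$ has $\sigma$-coordinates $\re s$. We write
\[
P=\{\epsilon\in\C^B:|\epsilon_a|\le\rho_a\text{ for all }a\}.
\]
The \emph{principal branch} of $\sigma$ is the holomorphic germ $s(\epsilon)$ with $s(0)=0$ and $F(\epsilon,s(\epsilon))=0$.

\subsection{Lagrange inversion}
With $y=e^s$, the equations $F=0$ read $y_i=1+g_i(y)$, where $g_i=\sum_{a\in B_i}\epsilon_ay^{\lambda^a}$. Put $\Delta=\det(I-\partial g/\partial y)$ and $\mathbf 1=(1,\ldots,1)$. The Lagrange--Good formula \cite{Good} states that for $\varphi$ holomorphic near $\mathbf 1$ and small $\epsilon$, the principal branch satisfies
\begin{equation}\label{eq:good}
\frac{\varphi(y)}{\Delta}=\sum_{k\in\N^n}\frac1{k!}\,\partial_y^k\bigl(\varphi\,g_1^{k_1}\cdots g_n^{k_n}\bigr)\Big|_{y=\mathbf 1}.
\end{equation}

\section{Exact Viro Patchworking}\label{sec:exact}

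\subsection{The main results and an example}
For $\zeta\in\R^{\A}$ put
\[
h(\zeta)=\sum_{a\in\A}\zeta_a\log|\zeta_a|,\qquad
\|\zeta\|_*=\frac12\sum_{i=1}^n\log(t_i-1)\,\bigl\|\zeta|_{A_i}\bigr\|_1,
\]
with $0\log0=0$. The function $h$ is continuous. It is homogeneous of degree one on vectors whose entries sum to zero.

\begin{definition}
A \emph{cage} for $\sigma$ at $\omega$ is a compact, relatively open subset $Y$ of $Z$ that contains $0$ and satisfies $E_i(r)<1+e^{r_i}$ for all $r\in Y$ and all $i$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $v$ be a generic lifting with set of mixed cells $\Sigma$. For $\omega\in\R^{\A}$ the following are equivalent.
\begin{enumerate}
\item[(a)] For every $\eta\in\{\pm1\}^{\A}$, the system with coefficients $\eta_ae^{\omega_a}$ has exactly $N_\Sigma(\eta)$ positive zeros, and they are nondegenerate.
\item[(b)] The ray $\omega+\tau v$, $\tau\ge0$, does not meet $\Am$.
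\item[(c)] $\ip{\zeta}{\omega}>h(\zeta)$ for every $\sigma\in\Sigma$ and every nonzero $\zeta\in M(\sigma)^\circ$.
\item[(d)] Every $\sigma\in\Sigma$ has a cage at $\omega$.
\end{enumerate}
The set $K_\Sigma$ of these $\omega$ is a convex connected component of $\R^{\A}\setminus\Am$, and $K_\Sigma+M_\Sigma\subseteq K_\Sigma$.

If $\Log c\in K_\Sigma$, then $x_\sigma\mapsto x_\sigma e^{D^{-1}s(\epsilon)}$, with $\epsilon$ as in \eqref{eq:subst}, is a bijection from the zeros of the binomial systems of $\Sigma$ to the zeros of $p_c$. For real $c$ it matches real zeros with real zeros in the same orthant.
\end{theorem}

By (b), every component of $\R^{\A}\setminus\Am$ that contains a ray of generic direction is one of the $K_\Sigma$. Condition (c) also tells exactly how large the parameter in Viro's theorem has to be.

\begin{corollary}
Let $\omega\in\R^{\A}$. Viro's count is correct for the coefficients $\eta_ae^{\omega_a+\tau v_a}$ and all $\eta$ if and only if
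\[
\tau>\max_{\sigma\in\Sigma}\ \max_{0\ne\zeta\in M(\sigma)^\circ}\frac{h(\zeta)-\ip{\zeta}{\omega}}{\ip{\zeta}{v}} .
\]
\end{corollary}

\begin{theorem}\label{thm:linear}
\leavevmode
\begin{enumerate}
\item If $\ip{\zeta^a}{\omega}>\|\zeta^a\|_*$ for every circuit vector of every $\sigma\in\Sigma$, then $\omega\in K_\Sigma$.
\item Let $t\ge3$, $0\le\kappa_1<\frac12\log(t-1)$ and $\kappa_2\ge0$. There is a real system $p_c$ with $n=2$, $t_1=t$ and two-dimensional supports, which has the following properties. The lifting $\omega=\Log c$ is generic. All circuit vectors $\zeta$ of its mixed cells satisfy
\[
\ip{\zeta}{\omega}>\kappa_1\bigl\|\zeta|_{A_1}\bigr\|_1+\kappa_2\bigl\|\zeta|_{A_2}\bigr\|_1 .
\]
Two mixed cells are alternating, and $p_c$ has no positive zero.
\end{enumerate}
\end{theorem}

Appending equations $1-x_j$ extends (2) to every $n\ge2$, with one-dimensional additional supports.

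\begin{example}
Consider $c_0+c_1x+c_2x^2$. If $\Sigma$ consists of $\{0,1\}$ and $\{1,2\}$, both cells have the circuit vector $\zeta=(-1,2,-1)$, and $h(\zeta)=\|\zeta\|_*=\log4$. Theorems~\ref{thm:main} and~\ref{thm:linear} both give $|c_1|^2>4|c_0c_2|$, whereas \eqref{eq:old} asks for $|c_1|^2>81|c_0c_2|$.

If $\Sigma$ consists of $\{0,2\}$, then $\zeta=(\frac12,-1,\frac12)$ and $h(\zeta)=-\log2$. Condition (c) becomes $|c_1|^2<4|c_0c_2|$. In particular, $K_\Sigma$ need not be contained in $M_\Sigma$.
\end{example}

\subsection{Cages and the principal branch}\label{sec:branch}
In this subsection and the next, $\sigma$ and $\omega$ are fixed. Let
\[
W=\{(\epsilon,s)\in P\times\C^n:F(\epsilon,s)=0\}.
\]

\begin{lemma}\label{lem:cage}
The cell $\sigma$ has a cage if and only if its principal branch extends holomorphically to a neighborhood of $P$. In this case:
\begin{enumerate}
\item for $\epsilon\in P$, the zero $s(\epsilon)$ is nondegenerate, and it is real if $\epsilon$ is real;
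\item for $\epsilon\in P$, the zero $s=s(\epsilon)$ satisfies $|\im s_i|<\pi$ and $E_i(\re s)<1+e^{\re s_i}$ for all $i$;
\item the graph $\Gamma$ of the branch over $P$ is open and closed in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be a cage. Since $Y$ is compact and $Z\setminus Y$ is closed, there is a bounded open set $V\supset Y$ with $\overline V\cap Z=Y$. Put $G=V+\sqrt{-1}\,(-\pi,\pi)^n$. Suppose $(\epsilon,s)\in W$ and $s\in\overline G$, and let $r=\re s$. Then
\[
|e^{r_i}-1|\le|e^{s_i}-1|\le E_i(r),
\]
so $r\in Y\subset V$. Therefore $|e^{s_i}-1|<1+e^{r_i}$, which excludes $\im s_i=\pm\pi$. Thus $F(\epsilon,\cdot)$ has no zero on $\partial G$ for $\epsilon\in P$. By compactness the same holds for $\epsilon$ in a slightly larger polydisc.

By Rouch\'e's theorem in several variables, the number of zeros in $G$, counted with multiplicity, is constant on this polydisc. At $\epsilon=0$ it is one. The unique zero in $G$ is therefore nondegenerate and holomorphic in $\epsilon$, and it extends the principal branch. It is real for real $\epsilon$ because $G$ is invariant under conjugation. This proves (1) and (2). The graph $\Gamma$ is compact, and it is open in $W$ by the implicit function theorem. This proves (3).

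Conversely, assume that the branch extends. We first show that $J=\partial F/\partial s$ is invertible along it. For $a\in B_i$, differentiation of $F(\epsilon,s(\epsilon))=0$ gives
\[
J\,\frac{\partial s}{\partial\epsilon_a}=-e^{\ip{\lambda^a}{s}}\,\e_i .
\]
So if $u^TJ=0$, then $u_i=0$ whenever $B_i\ne\emptyset$. If $B_i=\emptyset$, the $i$-th row of $J$ is $-e^{s_i}\e_i^T$. It follows that $u=0$. As above, $\Gamma$ is open and closed in $W$.

The projection $(\epsilon,s)\mapsto s$ maps $W$ onto
\[
\Omega=\{s\in\C^n:|e^{s_i}-1|\le E_i(\re s)\text{ for all }i\}.
\]
It is a closed map because $P$ is compact. Its fibers are convex, so each lies in $\Gamma$ or in $W\setminus\Gamma$. The images of these two sets are therefore disjoint and closed. Hence the compact set $s(P)$ is open and closed in $\Omega$.

It follows that $Y=s(P)\cap\R^n$ is compact and relatively open in $Z=\Omega\cap\R^n$, and it contains $0$. Suppose that $E_i(r)\ge1+e^{r_i}$ for some $r\in Y$. Then the whole line $r+\sqrt{-1}\,\R\e_i$ lies in $\Omega$, and hence in the compact set $s(P)$. This is impossible, so $Y$ is a cage.
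\end{proof}

\subsection{Entropy estimates}

\begin{lemma}\label{lem:entropy}
The principal branch extends holomorphically to a neighborhood of $P$ if and only if $\ip{\zeta}{\omega}>h(\zeta)$ for all nonzero $\zeta\in M(\sigma)^\circ$.
\end{lemma}

\begin{proof}
For $\mu\in\R_{\ge0}^B$ put
\[
\zeta(\mu)=\sum_{a\in B}\mu_a\zeta^a,\qquad |\mu|=\sum_{a\in B}\mu_a,\qquad k_i=\sum_{a\in B_i}\mu_a,\qquad \ell_i=\sum_{a\in B}\mu_a\lambda^a_i .
\]
The entries of $\zeta(\mu)$ are $k_i-\ell_i$ at $a_i$, $\ell_i$ at $b_i$, and $-\mu_a$ at $a\in B$. For $\beta\in\C^n$, formula \eqref{eq:good} with $\varphi=y^\beta$ gives
\[
G_\beta(\epsilon):=\frac{y^\beta}{\Delta}=\sum_{\mu\in\N^B}\gamma_\beta(\mu)\,\epsilon^\mu,\qquad
\gamma_\beta(\mu)=\frac1{\mu!}\prod_{i=1}^n\prod_{j=0}^{k_i-1}(\beta_i+\ell_i-j).
\]

Fix $\beta$, and compare $\log|\beta_i+\ell_i-j|$ with the integral of $\log|u|$ over $[\ell_i-j-1,\ell_i-j]$. When $|\ell_i-j|\ge|\beta_i|+2$, the difference is $O(1/|\ell_i-j|)$, and these differences add up to $O(\log(2+|\mu|))$. The number of remaining $j$ is bounded. For them the difference is bounded above, and it is also bounded below if $\beta_i\notin\R$. The integrals add up to
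\[
\ell_i\log|\ell_i|+(k_i-\ell_i)\log|k_i-\ell_i|-k_i .
\]
We combine this with Stirling's formula for $\mu!$ and with $\rho^\mu=e^{-\ip{\zeta(\mu)}{\omega}}$, and obtain
\begin{equation}\label{eq:growth}
\log\bigl(|\gamma_\beta(\mu)|\rho^\mu\bigr)\le h(\zeta(\mu))-\ip{\zeta(\mu)}{\omega}+O(\log(2+|\mu|)).
\end{equation}
If no $\beta_i$ is real, the reverse inequality holds with an error of the same order.

Assume the inequalities of the lemma. By homogeneity and compactness there is $\alpha>0$ with
\begin{equation}\label{eq:margin}
h(\zeta(\mu))-\ip{\zeta(\mu)}{\omega}\le-\alpha|\mu|\qquad\text{for all }\mu\in\R^B_{\ge0}.
\end{equation}
By \eqref{eq:growth}, every $G_\beta$ converges in the interior of $e^\alpha P$. Apply Cramer's rule to
\[
(I-\partial g/\partial y)\,\frac{\partial y}{\partial\epsilon_a}=y^{\lambda^a}\e_i\qquad(a\in B_i).
\]
It expresses each $\partial s_j/\partial\epsilon_a=y_j^{-1}\partial y_j/\partial\epsilon_a$ as a finite combination of series $G_\beta$ with coefficients polynomial in $\epsilon$. So the Taylor series of $s$ converges in the same polydisc.

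Conversely, assume that the branch extends. By Lemma~\ref{lem:cage}(1), $\Delta$ does not vanish on $P$, so $G_\beta$ is holomorphic near $P$. Take $\beta=\sqrt{-1}\,\mathbf 1$. Cauchy's estimates give $|\gamma_\beta(\mu)|\rho^\mu=O(e^{-\alpha|\mu|})$ for some $\alpha>0$. Apply the reverse of \eqref{eq:growth} to $N\mu$, divide by $N$, and let $N\to\infty$. This yields the inequality in \eqref{eq:margin} for $\mu\in\N^B$. By homogeneity and continuity it holds for all $\mu\in\R^B_{\ge0}$.
\end{proof}

\subsection{Surplus positive zeros}\label{sec:surplus}
The aim of this subsection is to show that a missing cage is detected by the count of positive zeros. For a cell $\sigma$ and a point $\omega$, the complement of $Z$ is the union of the open sets
\[
C_i^{+}=\{r:e^{-r_i}(1+E_i(r))<1\},\qquad C_i^{-}=\{r:e^{r_i}+E_i(r)<1\}.
\]
In $C_i^+$ the term of $b_i$ outweighs all other terms of $p_i$ together, and in $C_i^-$ the term of $a_i$ does. These sets are convex, and $\pm r_i>0$ on $C_i^\pm$.

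A \emph{frame} for $\sigma$ at $\omega$ is a family of points $r^\theta\in\bigcap_iC_i^{\theta_i}$, one for each $\theta\in\{\pm1\}^n$. A frame at $\omega$ is also a frame at all nearby points. It is a frame at every point of $\omega+M(\sigma)$ too, since the $\rho_a$ are smaller there. Given a frame, define
\[
\phi:[-1,1]^n\to\R^n,\qquad\phi(u)=\sum_\theta\Bigl(\prod_{i=1}^n\frac{1+\theta_iu_i}{2}\Bigr)r^\theta .
\]
By convexity, $\phi$ maps the facet $u_i=\pm1$ into $C_i^\pm$. So the Brouwer degree $\deg(\phi,r)$ of $\phi$ on the cube is defined for all $r\in Z$. The frames form a convex set, so this degree does not depend on the frame. It is therefore a locally constant function of the pair $(\omega,r)$. Put
\[
Y_\sigma=\{r\in Z:\deg(\phi,r)\ne0\}.
\]
This set is open and closed in $Z$, and it lies in the convex hull of any frame. Hence it is compact. It contains $0$, because the straight homotopy from $\phi$ to the identity keeps the sign of the $i$-th coordinate on the facets $u_i=\pm1$. We say that $x$ \emph{belongs to} $\sigma$ if its $\sigma$-coordinates lie in $Y_\sigma$.

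\begin{lemma}\label{lem:disjoint}
Suppose that every $\sigma\in\Sigma$ has a frame at $\omega$, and let $\Log c=\omega$. Then each zero of $p_c$ belongs to at most one cell of $\Sigma$.
\end{lemma}

\begin{proof}
The points at which all cells of $\Sigma$ have frames form an open set. Let $U$ be its connected component through $\omega$. It contains the ray $\omega+\tau v$, $\tau\ge0$. The set $\mathcal U=\Log^{-1}U$ is open and connected. For $(c',x)\in\mathcal I$ with $c'\in\mathcal U$, let $\nu(c',x)$ be the number of cells of $\Sigma$ to which $x$ belongs at $\Log c'$. This function is locally constant.

Each cell can keep one frame along the whole ray. So if $x$ belongs to $\sigma$ at $\omega+\tau v$, then $\Log x=\tau z_\sigma(v)+O(1)$. The points $z_\sigma(v)$ are distinct. Hence $\nu\le1$ over the torus $\Log^{-1}(\omega+\tau v)$ when $\tau$ is large. This torus is Zariski dense, so it meets $R_0$.

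The set $\mathcal U\cap R_0$ is connected, since it is the complement of a proper analytic subset of $\mathcal U$. By Lemma~\ref{lem:regular}, $\mathcal I$ is a covering over it, so $\nu\le1$ over all of $\mathcal U\cap R_0$. By density, $\nu\le1$ over $\mathcal U$.
\end{proof}

\begin{lemma}\label{lem:surplus}
Suppose that $\sigma$ has a frame at $\omega$. Write $p^\eta$ for the system with coefficients $\eta_ae^{\omega_a}$.
\begin{enumerate}
\item If $\sigma$ is alternating for $\eta$, then $p^\eta$ has a positive zero that belongs to $\sigma$.
\item If $Y_\sigma$ is not a cage, there is an $\eta$ for which $\sigma$ is not alternating and $p^\eta$ has a positive zero that belongs to $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use \eqref{eq:subst} with the positive zero $x_\sigma$, so that $\epsilon$ is real. Choose a bounded open set $V\supset Y_\sigma$ in $\R^n$ with $\overline V\cap Z=Y_\sigma$. For $0\le u\le1$ the real zeros of $F(u\epsilon,\cdot)$ lie in $Z$, so none lies on $\partial V$. For $u=0$ the only real zero is $0\in V$, and it is nondegenerate. Hence $F(\epsilon,\cdot)$ has nonzero degree on $V$, and so it has a zero in $V\cap Z=Y_\sigma$.

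(2) There is an $i$ for which the compact set
\[
Y'=\{r\in Y_\sigma:E_i(r)\ge1+e^{r_i}\}
\]
is nonempty. Choose $r^*\in Y'$ that maximizes $r_i$, subject to this maximizes $E_i$, and subject to both maximizes the Euclidean norm. Call an index $j$ \emph{active} if $|e^{r^*_j}-1|=E_j(r^*)$. The index $i$ is not active.

For each active $j$ there is a hyperplane $H_j$ through $r^*$ that misses $C_j^+\cup C_j^-$ near $r^*$. Indeed, if $B_j=\emptyset$, take $H_j=\{r_j=0\}$. Otherwise $r_j^*\ne0$, so one of the two sets stays away from $r^*$. The other is open and convex and does not contain $r^*$, so some hyperplane through $r^*$ misses it.

Call a line through $r^*$ \emph{admissible} if it lies in all these $H_j$. A short segment around $r^*$ on an admissible line lies in $Z$, and hence in $Y_\sigma$.

We claim that no admissible line lies in the hyperplane $r_i=r_i^*$. Suppose that one does. A point of its segment with $E_i>E_i(r^*)$ would lie in $Y'$, contrary to the choice of $r^*$. So the convex function $E_i$ has an interior maximum on the segment, and is constant there. The segment then lies in $Y'$, and one of its ends has larger norm than $r^*$. This contradiction proves the claim.

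If at most $n-2$ indices were active, a dimension count would give an admissible line in $r_i=r_i^*$. So all $j\ne i$ are active. The $n-1$ hyperplanes $H_j$ still contain a common line through $r^*$, and $r_i$ is not constant on it. If $E_i(r^*)>1+e^{r_i^*}$, a short segment of this line would lie in $Y'$, contradicting the maximality of $r_i^*$. We conclude that
\[
1+e^{r_i^*}=E_i(r^*),\qquad |e^{r_j^*}-1|=E_j(r^*)\quad(j\ne i).
\]
Let $\eta=1$ at $a_i$ and $b_i$. For $j\ne i$, let $\eta=1$ at $b_j$ if $r_j^*\ge0$, and at $a_j$ if $r_j^*<0$. Let $\eta=-1$ everywhere else. Then $\sigma$ is not alternating, and the positive point with $\sigma$-coordinates $r^*$ is a zero of $p^\eta$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:cage} and~\ref{lem:entropy} show that (c) and (d) are equivalent.

\smallskip
\emph{(d) implies (a), (b) and the bijection.} Let $\Log c=\omega$, and put $c(\tau)=ce^{\tau v}$ for $\tau\ge0$. Let $\sigma\in\Sigma$, let $x_\sigma$ be a zero of its binomial system, and let $\epsilon$ be given by \eqref{eq:subst}. For $c(\tau)$, the corresponding binomial zero is $x_\sigma e^{\tau z_\sigma(v)}$. By \eqref{eq:gap}, the corresponding parameters are $\epsilon_a(\tau)=\epsilon_ae^{-\tau\ip{\zeta^a}{v}}$. They stay in $P$ and tend to $0$. By Lemma~\ref{lem:cage},
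\[
x(\tau)=x_\sigma\,e^{\tau z_\sigma(v)}\,e^{D^{-1}s(\epsilon(\tau))}
\]
is a continuous curve of nondegenerate zeros of $p_{c(\tau)}$.

We obtain $\sum_\sigma\vol\sigma=\MV$ curves. By the implicit function theorem, two curves that meet for one $\tau$ agree for all $\tau$. But a curve determines its label: $\Log x(\tau)/\tau$ tends to $z_\sigma(v)$, which determines $\sigma$, and then $x(\tau)e^{-\tau z_\sigma(v)}$ tends to $x_\sigma$. So the curves are disjoint and every $c(\tau)$ is regular. This gives (b), and by Lemma~\ref{lem:regular} it gives the bijection.

Let $c$ be real. Conjugation maps the curve of $x_\sigma$ to the curve of $\overline{x_\sigma}$, so $x(0)$ is real exactly if $x_\sigma$ is real. In that case $s(\epsilon)$ is real, and the two points lie in the same orthant. Together with Section~\ref{sec:binomial}, this gives (a).

\smallskip
\emph{(b) implies (d).} Fix $\sigma\in\Sigma$. For $\epsilon\in(\C^*)^B$, let $\hat c(\epsilon)$ have the entries $1$ at $a_i$, $-1$ at $b_i$, and $\epsilon_a$ at $a\in B$. Put $\xi(\tau)=(-\ip{\zeta^a}{\omega+\tau v})_{a\in B}$. If $\Log\epsilon=\xi(\tau)$, then by \eqref{eq:gap} the point $\Log\hat c(\epsilon)$ arises from $\omega+\tau v$ by rescaling variables and equations. So it lies outside $\Am$.

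All coordinates of $\xi(\tau)$ tend to $-\infty$. Choose $\tau_0\ge0$ such that the principal branch is holomorphic on an open polydisc about $0$ containing $\Log^{-1}\xi(\tau_0)$. Since $\Am$ is closed, the segment $\xi([0,\tau_0])$ has a convex open neighborhood $O$ such that $\hat c(\epsilon)$ is regular whenever $\Log\epsilon\in O$.

By Lemma~\ref{lem:regular} and \eqref{eq:subst} with $x_\sigma=\mathbf 1$, the zeros of $F(\epsilon,\cdot)$ in $\C^n$ form a covering of $\Log^{-1}O$. The principal branch is a section of it near the torus $\Log^{-1}\xi(\tau_0)$. This torus is a deformation retract of $\Log^{-1}O$, so the section extends holomorphically to $\Log^{-1}O$.

The extension has an absolutely convergent Laurent series on this Reinhardt domain. By uniqueness of Laurent coefficients, that series is the Taylor series of the principal branch. The domain contains a point with $|\epsilon_a|>\rho_a$ for all $a$, so the Taylor series converges near $P$. Lemma~\ref{lem:cage} now gives a cage.

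\smallskip
\emph{(a) implies (d).} Let $\sigma\in\Sigma$ and $\theta\in\{\pm1\}^n$. Let $\eta=1$ at $b_i$ if $\theta_i=1$ and at $a_i$ if $\theta_i=-1$, and let $\eta=-1$ elsewhere. Then $\sigma$ is alternating, so by (a) the system $p^\eta$ has a nondegenerate positive zero. By the inverse function theorem there is a positive point at which all $n$ polynomials are positive. Its $\sigma$-coordinates lie in $\bigcap_iC_i^{\theta_i}$. Thus every cell of $\Sigma$ has a frame.

Suppose that some $Y_\sigma$ is not a cage, and take $\eta$ from Lemma~\ref{lem:surplus}(2). Then $p^\eta$ has a positive zero belonging to the nonalternating cell $\sigma$. By Lemma~\ref{lem:surplus}(1), it also has one belonging to each of the $N_\Sigma(\eta)$ alternating cells. These zeros are distinct by Lemma~\ref{lem:disjoint}, which contradicts (a).

\smallskip
\emph{The set $K_\Sigma$.} By (c), it is convex and invariant under adding $M_\Sigma$. Each $M(\sigma)^\circ$ has a compact cross-section, so $K_\Sigma$ is open and contains $\tau v$ for large $\tau$. By (b), it misses $\Am$. Now let $\omega\in\overline{K_\Sigma}\setminus\Am$. The inequalities in (c) hold weakly at $\omega$, hence strictly at $\omega+\tau v$ for all $\tau>0$. So the whole ray misses $\Am$, and $\omega\in K_\Sigma$. Thus $K_\Sigma$ is connected, open and closed in $\R^{\A}\setminus\Am$.
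\end{proof}

\begin{remark}
The proof uses (a) for at most $3^n\,\#\Sigma$ sign vectors. Lemmas~\ref{lem:disjoint} and~\ref{lem:surplus}(1) also show that $N_\Sigma(\eta)$ is a lower bound for the number of positive zeros as soon as all cells have frames. That hypothesis amounts to $2^n$ convex feasibility problems per cell.
\end{remark}

\subsection{The optimal constant}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
(1) Let $\zeta=\sum\mu_a\zeta^a$ be a nonzero element of $M(\sigma)^\circ$. Suppose $\zeta|_{A_i}\ne0$. Its positive entries and the absolute values of its negative entries have the same sum $S=\frac12\|\zeta|_{A_i}\|_1$. The positive entries contribute at most $S\log S$ to $h(\zeta)$. There are at most $t_i-1$ negative entries, so by Jensen's inequality they contribute at most $-S\log(S/(t_i-1))$. Summing over $i$ gives $h(\zeta)\le\|\zeta\|_*$. Since $\|\cdot\|_*$ is a seminorm,
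\[
\ip{\zeta}{\omega}>\sum_a\mu_a\|\zeta^a\|_*\ge\|\zeta\|_*\ge h(\zeta).
\]
This is condition (c).

(2) Choose $\kappa$ with $\kappa_1<\kappa<\frac12\log(t-1)$, and put $q=e^{-2\kappa}$. Then $1/(t-1)<q<1$. For a large integer $L>t$ consider
\[
p_1=1-x^L-q\Bigl(\frac xy+\sum_{k=2}^{t-2}x^k\Bigr),\qquad p_2=1-y^L-q^Lx^{-L^2}.
\]
Let $\sigma_1$ select the monomials $\{1,x^L\}$ and $\{1,y^L\}$. Let $\sigma_2$ select $\{1,x/y\}$ and $\{1,x^{-L^2}\}$. Take $a_1=a_2=0$ in both cells. Their circuit vectors $\zeta=\zeta^a$ have the following data.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c|c|c}
\text{cell}&\text{monomial}&\lambda^a&\ip{\zeta}{\omega}&\|\zeta|_{A_1}\|_1&\|\zeta|_{A_2}\|_1\\ \hline
\sigma_1&x^k&(k/L,\,0)&2\kappa&2&0\\
\sigma_1&x/y&(1/L,\,-1/L)&2\kappa&2&2/L\\
\sigma_1&x^{-L^2}&(-L,\,0)&2\kappa L&2L&2\\
\sigma_2&x^k&(0,\,-k/L^2)&2\kappa(1+k/L)&2&2k/L^2\\
\sigma_2&x^L&(0,\,-1/L)&2\kappa&2&2/L\\
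\sigma_2&y^L&(-L,\,-1/L)&2\kappa(L+1)&2L&2+2/L
\end{array}
\]
So both cells are mixed cells of $\omega$. Both are alternating and have volume $L^2$.

The Newton polygon of $p_2$ is a triangle. Its outer edge normals, scaled by the edge lengths, are $(L,0)$, $(0,-L^2)$ and $(-L,L^2)$. The support function of $A_1$ takes the values $L^2$, $L^2$ and $0$ on them, so $\MV=2L^2$. Hence $\omega$ is generic and has no other mixed cells.

In every row of the table,
\[
\ip{\zeta}{\omega}\ge\kappa\,\|\zeta|_{A_1}\|_1\qquad\text{and}\qquad\|\zeta|_{A_2}\|_1\le\tfrac2L\,\|\zeta|_{A_1}\|_1 .
\]
The required inequalities follow once $\kappa_1+2\kappa_2/L<\kappa$.

Finally, a positive zero of $p_2$ has $y<1$ and $x^L>q$. At such a point
\[
p_1<1-q-(t-2)\,q^{1+t/L}.
\]
As $L\to\infty$, the right side tends to $1-(t-1)q<0$. So for large $L$ the system has no positive zero.
\end{proof}

Replacing $x$ and $y$ by their squares does not change the circuit vectors. It produces a system with no real zeros for which patchworking predicts eight.

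\section{Real Polyhedral Homotopy on the Whole Component}\label{sec:alg}

By Theorem~\ref{thm:main}, it suffices to evaluate the principal branch once for each real binomial zero. We follow the segment from $0$ to $\epsilon$ by Taylor steps. Before each step we perturb the coefficients slightly so that the current approximation yields an exact zero. This prevents errors from accumulating.

\begin{algorithm}\label{alg}
The input consists of $c\in(\R^*)^{\A}$, the set $\Sigma$, a number $0<\delta\le1$ with $\Log c+[-\delta,\delta]^{\A}\subset K_\Sigma$, and an order $N$. For each $\sigma\in\Sigma$ and each real zero $x_\sigma$ of its binomial system, do the following.
\begin{enumerate}
\item Compute $\epsilon$ by \eqref{eq:subst}. Set $\tau=0$ and $\tilde s=0$.
\item For $1\le i\le n$ and $a\in B_i$ put
\[
\kappa_i=-\frac{F_i(\tau\epsilon,\tilde s)}{1+e^{\tilde s_i}},\qquad w_i=\log\frac{1+\kappa_i}{1-\kappa_i},\qquad
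\hat s=\tilde s-w,\qquad\hat\epsilon_a=\frac{\tau\epsilon_ae^{\ip{\lambda^a}{w}}}{1+\kappa_i}.
\]
\item Put $\tau^+=\min\{1,\ \tau+(1+\delta-\tau)/4\}$. Compute to order $N$ the power series $f(u)$ with
\[
f(0)=\hat s,\qquad F\bigl(\hat\epsilon+u(\tau^+\epsilon-\hat\epsilon),\,f(u)\bigr)=0 .
\]
\item Replace $\tilde s$ by the value of this Taylor polynomial at $u=1$, and replace $\tau$ by $\tau^+$. If $\tau<1$, return to step (2). Otherwise output $x_\sigma e^{D^{-1}\tilde s}$.
\end{enumerate}
\end{algorithm}

For $\omega=\Log c\in K_\Sigma$, any positive $\delta\le1$ below the $\ell_\infty$-distance from $\omega$ to $\Am$ is a valid input, because $K_\Sigma$ is a component of the complement of $\Am$.

The linear test supplies both $\Sigma$ and $\delta$. Suppose that $\omega$ is generic and passes the test of Theorem~\ref{thm:linear}(1) for its own mixed cells. Then any positive $\delta\le1$ smaller than all the ratios
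\[
\frac{\ip{\zeta^a}{\omega}-\|\zeta^a\|_*}{\|\zeta^a\|_1}
\]
is valid. If $\omega$ satisfies \eqref{eq:old}, these ratios exceed $\frac12\log m>\frac13$. One can then take $\delta=\frac13$, and the loop runs five times.

\section{Complexity Estimates}\label{sec:complexity}

\subsection{The cost of path tracking}
We count arithmetic operations, comparisons, and evaluations of $\exp$ and $\log$ on real numbers at unit cost. Let $d\ge2$ bound the absolute values of all exponents.

\begin{theorem}\label{thm:cost}
There is an absolute constant $C$ with the following property. Let $b\ge1$ and
\[
N=\bigl\lceil C\bigl(n\log(nd)+\log(1/\delta)+b\bigr)\bigr\rceil .
\]
Then Algorithm~\ref{alg} returns one point for each real zero $x$ of $p_c$, with the correct signs and with error at most $2^{-b}$ in each $\log|x_j|$. It uses $O(mn^2)$ operations per mixed cell and $O(mN^2\log(2/\delta))$ operations per real zero.
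\end{theorem}

\begin{proof}
Fix $\sigma$ and $x_\sigma$. Raising $\omega_a$ by $\log(1+\delta)\le\delta$ for all $a\in B$ multiplies each $\rho_a$ by $1+\delta$. So Lemma~\ref{lem:cage} applies to the polydisc $(1+\delta)P$.

Put $\Lambda=1+\max_{a}\|\lambda^a\|_1$ and $\chi=2\pi\,2^{-N}$. By Cramer's rule, $\Lambda$ and the operator norm $\|D^{-1}\|_\infty$ are at most $(nd)^{O(n)}$. For large $C$ we therefore have $N\ge n$ and $\|D^{-1}\|_\infty\chi\le2^{-b}$, and $\Lambda^2\chi/\delta$ is smaller than any prescribed absolute constant. We prove by induction that
\[
\|\tilde s-s(\tau\epsilon)\|_\infty\le\chi .
\]
This holds at the start, and at $\tau=1$ it gives the stated accuracy.

Write $s^0=s(\tau\epsilon)$. By Lemma~\ref{lem:cage}(2),
\[
|F_i(\tau\epsilon,\tilde s)|\le(e^{\Lambda\chi}-1)\bigl(e^{s^0_i}+E_i(s^0)\bigr)\le2(e^{\Lambda\chi}-1)(1+e^{s_i^0}).
\]
Hence $\kappa_i$ and $w_i$ are $O(\Lambda\chi)$, and
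\[
|\hat\epsilon_a-\tau\epsilon_a|=O(\Lambda^2\chi)\rho_a\le\delta\rho_a/6 .
\]
Substituting the definitions in step (2) gives
\[
(1+\kappa_i)F_i(\hat\epsilon,\hat s)=F_i(\tau\epsilon,\tilde s)+\kappa_i(1+e^{\tilde s_i})=0 .
\]
The same computation applies to every point of the segment from $s^0$ to $\tilde s$. It yields a path of zeros of $F$ over $(1+\delta)P$ from $(\tau\epsilon,s^0)$ to $(\hat\epsilon,\hat s)$. By Lemma~\ref{lem:cage}(3), $\hat s=s(\hat\epsilon)$.

Let $g=1+\delta-\tau$, so that $g\ge\delta$. For complex $u$ with $|u|\le2$,
\[
|\hat\epsilon_a+u(\tau^+\epsilon_a-\hat\epsilon_a)|\le\Bigl(\tau+\frac\delta6+\frac g2+\frac\delta3\Bigr)\rho_a\le(1+\delta)\rho_a .
\]
So $f$ is holomorphic near the disc $|u|\le2$, with $|\im f_i|<\pi$ and $f(1)=s(\tau^+\epsilon)$. For $k\ge1$, the $k$-th Taylor coefficient of $f_i$ equals
\[
\frac{\sqrt{-1}}{\pi2^k}\int_0^{2\pi}\im f_i\bigl(2e^{\sqrt{-1}\,\vartheta}\bigr)\,e^{-\sqrt{-1}\,k\vartheta}\,d\vartheta .
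\]
It has absolute value at most $2\pi\,2^{-k}$. The truncation error at $u=1$ is thus at most $\chi$, which completes the induction.

Every round except the last multiplies $g$ by $3/4$, so there are $O(\log(2/\delta))$ rounds. In each round we form and invert the Jacobian $J$ at $(\hat\epsilon,\hat s)$, using $O(mn^2)$ operations. The coefficient of $u^k$ in the equation of step (3) is $J$ times the $k$-th coefficient of $f$, plus terms of lower index. The exponential series $X=\exp\ip{\lambda}{f}$ that occur are updated through $X'=\ip{\lambda}{f'}X$. So order $k$ costs $O(m(n+k))$ operations, and a round costs $O(mN^2)$. Finally, the linear algebra for $D^{-1}$, the vectors $\lambda^a$ and the signs of the $x_\sigma$ takes $O(mn^2)$ operations per cell, plus $O(mn)$ per zero.
\end{proof}

For fixed $n$, the mixed cells of $\omega$ can be listed by trying all of the at most $m^{2n}$ cells. Hence, for fixed $n$, all real zeros of a system satisfying \eqref{eq:old} are found with a number of operations polynomial in $m$, $\log d$ and $b$.

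\subsection{The cost of the exact test}

\begin{proposition}\label{prop:hard}
It is coNP-hard to decide whether a system with rational coefficients satisfies the conditions of Theorem~\ref{thm:main}, even if $\MV=1$ and $v=\omega=\Log c$.
\end{proposition}

\begin{proof}
Let a graph on $\{1,\ldots,k\}$ with edge set $\mathcal E$ and an integer $\ell\ge1$ be given. It is NP-complete to decide whether the maximum cut has at least $\ell$ edges \cite{GJS}. Put
\[
S(x)=\sum_{\{i,j\}\in\mathcal E}\Bigl(\frac{x_i}{x_j}+\frac{x_j}{x_i}\Bigr),\qquad\gamma=\Bigl(2\,\#\mathcal E+\frac43\ell\Bigr)^{-1},
\]
and consider the system
\[
1-x_0,\qquad1-x_j+\tfrac12x_0\quad(1\le j\le k),\qquad1-y+\gamma S(x).
\]
It is triangular, so $\MV=1$. The first two terms of each equation form a mixed cell $\sigma$ of $\omega$ of volume one, and therefore $\Sigma=\{\sigma\}$. In the coordinates $(x,y)=e^r$, the set $Z$ is given by
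\[
x_0=1,\qquad\tfrac12\le x_j\le\tfrac32,\qquad y>0,\qquad|y-1|\le\gamma S(x).
\]
This set is connected, so the only possible cage is $Z$ itself. It is compact exactly if $\gamma S<1$ on the box $[\frac12,\frac32]^k$. In that case all $E_i$ are less than $1$ on $Z$, and $Z$ is a cage.

The function $S$ is convex in each variable, so its maximum on the box is attained at a vertex. There an edge contributes $2$ if its two variables agree and $\frac{10}3$ otherwise. The maximum is thus $2\,\#\mathcal E+\frac43\operatorname{maxcut}$. Hence $\sigma$ has a cage if and only if $\operatorname{maxcut}<\ell$.
\end{proof}

\section{Discussion and Open Questions}\label{sec:outlook}

Theorem~\ref{thm:main} settles the range of patchworking for square systems as far as absolute values alone can decide it. Four questions lie outside its scope.
\begin{enumerate}
\item For one fixed sign vector, Viro's count can remain correct outside $K_\Sigma$. Can the corresponding real chambers be described in a similar way? See \cite{DRT} for the relation between patchworking and signed discriminants.
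\item Is there an analogue for complete intersections of positive dimension, with the isotopy type in place of the number of zeros?
\item We proved that $\frac12\log(t-1)$ is optimal for $n\ge2$. What is the optimal constant for one polynomial in one variable with $t\ge4$ terms?
\item Algorithm~\ref{alg} needs $\Sigma$ as input. A point of $K_\Sigma$ that fails the linear test can have mixed cells different from $\Sigma$. How efficiently can $\Sigma$ be recovered from such a point?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Ber} D.~N. Bernstein, \emph{The number of roots of a system of equations}, Funct. Anal. Appl. \textbf{9} (1975), 183--185.

\bibitem{DRT} W.~Deng, J.~M. Rojas and M.~L. Telek, \emph{Viro's patchworking and the signed reduced $A$-discriminant}, arXiv:2403.08497.

\bibitem{EdW} A.~A. Erg\"ur and T.~de Wolff, \emph{A polyhedral homotopy algorithm for real zeros}, arXiv:1910.01957.

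\bibitem{GJS} M.~R. Garey, D.~S. Johnson and L.~Stockmeyer, \emph{Some simplified NP-complete graph problems}, Theoret. Comput. Sci. \textbf{1} (1976), 237--267.

\bibitem{Good} I.~J. Good, \emph{Generalizations to several variables of Lagrange's expansion, with applications to stochastic processes}, Proc. Cambridge Philos. Soc. \textbf{56} (1960), 367--380.

\bibitem{Horn} J.~Horn, \emph{Ueber die Convergenz der hypergeometrischen Reihen zweier und dreier Ver\"anderlichen}, Math. Ann. \textbf{34} (1889), 544--600.

\bibitem{HS} B.~Huber and B.~Sturmfels, \emph{A polyhedral method for solving sparse polynomial systems}, Math. Comp. \textbf{64} (1995), 1541--1555.

\bibitem{LLR} K.~Lee, J.~Lindberg and J.~I. Rodriguez, \emph{Implementing real polyhedral homotopy}, arXiv:2207.05323.

\bibitem{Mal2} G.~Malajovich, \emph{Complexity of sparse polynomial solving 2: Renormalization}, arXiv:2005.01223.

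\bibitem{Mal3} G.~Malajovich, \emph{Complexity of sparse polynomial solving 3: Infinity}, arXiv:2506.17086.

\bibitem{NPT} L.~Nilsson, M.~Passare and A.~K. Tsikh, \emph{Domains of convergence for $A$-hypergeometric series and integrals}, J. Sib. Fed. Univ. Math. Phys. \textbf{12} (2019), 509--529.

\bibitem{PRS} M.~Passare, J.~M. Rojas and B.~Shapiro, \emph{New multiplier sequences via discriminant amoebae}, arXiv:1001.4076.

\bibitem{Phan} Q.~K. Phan, \emph{Series of hypergeometric type and discriminants}, J. Sib. Fed. Univ. Math. Phys. \textbf{16} (2023), 540--548.

\bibitem{PR} S.~Poljak and J.~Rohn, \emph{Checking robust nonsingularity is NP-hard}, Math. Control Signals Systems \textbf{6} (1993), 1--9.

\bibitem{Pur} K.~Purbhoo, \emph{A Nullstellensatz for amoebas}, Duke Math. J. \textbf{141} (2008), 407--445.

\bibitem{Rohn} J.~Rohn, \emph{Systems of linear interval equations}, Linear Algebra Appl. \textbf{126} (1989), 39--78.

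\bibitem{Stu} B.~Sturmfels, \emph{Viro's theorem for complete intersections}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{21} (1994), 377--386.

\end{thebibliography}

\end{document}
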